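\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Instability on all groups of superpolynomial growth]
{Quasi-isometric instability of set recurrence and Green's function on all groups of superpolynomial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a finitely generated group stable if the recurrent sets of simple random walk do not change when a Cayley graph is replaced by a quasi-isometric graph of bounded degree. We prove that a group is stable if and only if it has polynomial growth, and that the same is true of Green's function. Every group of superpolynomial growth has a Cayley graph on which multiplying the conductances of suitable edges by $1+\eps$ produces a set that is recurrent for one of the two walks and transient for the other. This answers, for perturbations of the graph, a question of Benjamini and Revelle, who found such instabilities on lamplighter groups and on certain polycyclic groups.
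\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated group with identity $e$, and let $\mu$ be a symmetric probability measure whose support is finite and generates $\Gamma$. The walk generated by $\mu$ jumps from $x$ to $y$ with probability $\mu(x^{-1}y)$, and a function is harmonic at $x$ if its value there equals its mean after one jump. The walk has the Liouville property if the only bounded harmonic functions are the constants. Green's function $G(x,y)$ is the expected number of visits to $y$ starting from $x$. A set is \emph{recurrent} if the walk started at $e$ almost surely visits it infinitely many times, and \emph{transient} if it almost surely visits it finitely many times. These objects record where the walk goes. For which groups does that information depend only on the large scale geometry?

There are two ways to alter the walk while keeping the geometry. One can change $\mu$, or one can replace the Cayley graph by a quasi-isometric graph, so that distances are preserved up to multiplicative and additive constants. The mildest change of the second kind only modifies conductances. Call $\{x,y\}$ an edge if $\mu(x^{-1}y)>0$, fix $\lambda>1$, and let $\A$ be the set of functions from the edges to $[1,\lambda]$. Each $a\in\A$ defines a reversible walk with transition probabilities
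$$
p^a(x,y)=\frac{a(x,y)\mu(x^{-1}y)}{m^a(x)},\qquad m^a(x)=\sum_z a(x,z)\mu(x^{-1}z).
$$
We call it the $a$-walk and write $G^a$ for its Green's function.

Transience of the walk survives such changes \cite{Woess}, and so does the elliptic Harnack inequality \cite{BM}. The Liouville property of a graph does not. Lyons \cite{Lyons} showed this by exploiting a subset of the free group whose recurrence depends on the walk, and further examples are due to Benjamini \cite{Ben} and to Benjamini and Schramm \cite{BS}. Benjamini and Revelle \cite{BR} then showed that recurrent sets and Green's function can be unstable on groups with the Liouville property, namely lamplighter groups and certain polycyclic groups. They asked which property of a group is responsible, and proposed exponential or superpolynomial growth. They also asked whether instability passes from a subgroup to the whole group, and suggested that torsion groups might behave differently.

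Their examples and questions concern changes of $\mu$. We answer the questions for changes of the graph, on all finitely generated groups. By Gromov's theorem \cite{Gromov}, the groups of polynomial growth are the virtually nilpotent ones.

\begin{theorem}\label{main}
Suppose that the support of $\mu$ contains the ball of radius $2$ for some word metric on $\Gamma$, and let $\lambda>1$.
\begin{enumerate}
\item[(a)] If $\Gamma$ does not have polynomial growth, then there is an $a\in\A$, taking only the values $1$ and $\lambda$, with the following two properties. Some set $S\subset\Gamma$ is recurrent for one of the $\mu$-walk and the $a$-walk and transient for the other. Along some sequence $x_n$, the ratio $G^a(e,x_n)/G(e,x_n)$ tends to $0$ or to $\infty$.
\item[(b)] If $\Gamma$ has polynomial growth, then all the $a$-walks have the same recurrent sets and the same transient sets. If they are transient, their Green's functions agree up to bounded factors.
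\end{enumerate}
The hypothesis on the support is used only in \textup{(a)}, and only when a finite index subgroup of $\Gamma$ maps onto $\Z$.
\end{theorem}

Part (b) follows from classical heat kernel estimates, and the new statement is (a). Taking $\lambda=2$, which amounts to doubling some edges, gives a characterization of polynomial growth.

\begin{corollary}\label{qi}
Consider the connected graphs of bounded degree on the vertex set $\Gamma$, multiple edges allowed, for which the identity map is a quasi-isometry to a Cayley graph. These graphs all have the same recurrent sets if and only if $\Gamma$ has polynomial growth. When they are transient, their Green's functions are pairwise comparable if and only if $\Gamma$ has polynomial growth.
\end{corollary}

Thus for perturbations of the graph the dividing line is superpolynomial growth, instability passes to overgroups, and torsion makes no difference. Part (a) applies to every Cayley graph of the Grigorchuk group or of an infinite Burnside group. The $a$-walk is not invariant under $\Gamma$, however, so the theorem does not settle the question in which both walks are generated by measures.

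The closest general result we know is Barlow's theorem \cite{Barlow} that the elliptic Harnack inequality forces polynomial growth. A failure of that inequality may be confined to places which the walk never sees. To change the recurrence of a set, a small perturbation has to redirect the walk with probability close to one.

We achieve this by accumulating many small biases. Suppose that the walk makes $n$ binary choices one after another, and that the choices can later be read from its position. A bounded change of conductances biases any one choice. If the choices are made in different places, all $n$ can be biased at once, and their average then distinguishes the two walks. The idea of acting in many successive layers comes from the singular elliptic measures of Caffarelli, Fabes and Kenig \cite{CFK} and Modica and Mortola \cite{MM}.

The main work is to find such choices on an arbitrary group. Following Shalom \cite{Sh04} and Ozawa \cite{Ozawa}, we divide into cases according to the harmonic cocycles of $\Gamma$. One case rests on a law of large numbers of Erschler and Ozawa \cite{EO}. Another uses the flattening method of Bourgain and Gamburd \cite{BG} with the structure theory of approximate groups \cite{BGT,Tao}. Blachar \cite{Blachar} has recently applied that structure theory to the entropy of random walks in a similar way.

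\section{Proofs}

Write $d$ for the graph distance, $|x|=d(e,x)$, $B(x,r)$ for balls, and $B(r)=B(e,r)$. The walk is $X_t$, and it starts at $e$ unless a subscript says otherwise. Let $\tau_D$ be the first time it is outside $D$, let $h_S(x)$ be the probability from $x$ that $X_t\in S$ for some $t\ge0$, and let $G(x,S)=\sum_{y\in S}G(x,y)$. A superscript $a$ refers to the $a$-walk. All nonzero transition probabilities are at least some $p_0=p_0(\mu,\lambda)>0$. Constants $c,C$ may depend on $\Gamma,\mu,\lambda$, but not on $a$.

We begin with the polynomial case, for which we need one observation.

\begin{lemma}\label{green}
If two transient walks satisfy $M^{-1}\le G'(x,y)/G''(x,y)\le M$ for all $x,y$, then $h''_S\le M^2h'_S$ for every $S$.
\end{lemma}

\begin{proof}
We may take $S$ finite. Decomposing at the last visit gives $h''_S=G''\nu$ for a nonnegative $\nu$ supported on $S$. Then $G'\nu\le M$ everywhere, so $G'\nu\le Mh'_S$ by the strong Markov property. Hence $h''_S\le MG'\nu\le M^2h'_S$.
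\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
The argument also covers the graphs in Corollary \ref{qi}. We have $|B(r)|\asymp r^k$ for an integer $k$, and the Cayley graph satisfies the scale invariant Poincar\'e inequality. Both properties pass to all the weighted graphs in question \cite{CS}. By \cite{Delmotte}, the lazy versions of their walks satisfy two-sided Gaussian bounds and the Harnack inequality.

If $k\le2$, the walks are recurrent, and so is every nonempty set. If $k\ge3$, their Green's functions are all comparable to $(1+d(x,y))^{2-k}$. They have the Liouville property, so every set is recurrent or transient. A set $S$ is transient exactly when $h_{S\setminus B(r)}(e)\to0$ as $r\to\infty$, and by Lemma \ref{green} this condition is the same for all the walks.
\end{proof}

From now on $\Gamma$ is not virtually nilpotent. Then $|B(r)|/r^k\to\infty$ for every $k$ \cite[Theorem 1.13]{BGT}. Varopoulos' bounds \cite[\S14]{Woess} give $\P^a_x(X_t=y)\le Ct^{-3}$, and hence
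\begin{equation}\label{decay}
G^a(x,y)\le C(1+d(x,y))^{-2}.
\end{equation}
Put $u(x)=G(e,x)$. This function is positive, superharmonic and invariant under inversion. It is in $\ell^2$, since $\|u\|_2^2=\sum_t(t+1)\P(X_t=e)$.

\subsection*{A consequence of stability}

By a \emph{pair} we mean an ordered pair of walks consisting of the $\mu$-walk and an $a$-walk, in either order. Primes and double primes refer to its first and second members.

\begin{lemma}\label{dichotomy}
If the conclusion of Theorem \ref{main}(a) fails, then there are $C$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{stable}
h''_S(x)\le C\,h'_S(x)^\alpha\qquad\text{for every pair and all $S$ and $x$.}
\end{equation}
\end{lemma}

\begin{proof}
We assume that there are no such constants and construct $a$, $S$ and $x_n$. We first claim that for every $\eta>0$ there are a pair and a finite set $S$ with
\begin{equation}\label{separate}
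h'_S(e)<\eta,\qquad 1-h''_S(e)<\eta .
\end{equation}
Suppose not. Since $\A$ is translation invariant, there is then an $\eta\le p_0$ such that $h'_S(x)<\eta$ always implies $h''_S(x)\le1-\eta$. Fix a pair and a set $S$, and put $S_j=\{h'_S\ge\eta^j\}$. For $x\notin S_{j+1}$, superharmonicity gives $h'_{S_j}(x)<\eta$, so the second walk reaches $S_j$ from $x$ with probability at most $1-\eta$. When $j\ge1$ it arrives outside $S_{j-1}$, because $h'_S$ changes by a factor of at most $1/p_0$ along an edge. By induction $h''_S\le(1-\eta)^{k+1}$ outside $S_{2k+1}$. This implies \eqref{stable}, so the claim holds. We may assume that the order of the pair in \eqref{separate} does not depend on $\eta$.

By Lemma \ref{green} and translation invariance, we can also choose $a$ and $x$ to make
\begin{equation}\label{ratio}
\bigl|\log\bigl(h^a_{\{x\}}(e)/h_{\{x\}}(e)\bigr)\bigr|
\end{equation}
arbitrarily large. Here we used that $G^a(e,x)\asymp h^a_{\{x\}}(e)$, by \eqref{decay}. As $\eta\to0$, or as \eqref{ratio} grows, the set $S$ or the point $x$ leaves every finite set.

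Two remarks allow us to combine these examples. First, for finite $S$, the bound \eqref{decay} shows that $h^a_S(e)$ is the limit, uniformly in $a$, of the probability of hitting $S$ before leaving $B(R)$. By Cramer's rule the latter is a fractional linear function of each single conductance, and so is monotone in it. Therefore, in seeking a large or a small value of $h^a_S(e)$, we may take $a$ to be $\{1,\lambda\}$-valued and alter it freely outside a large ball, at the cost of an arbitrarily small error.

Second, let $K=B(r)$ be disjoint from $S$. Changing $a$ on the edges inside $K$ changes $h^a_S(e)$ and $1-h^a_S(e)$ by at most a factor $C_K$. To see this, decompose either event at the last visit to $K$ before hitting $S$, or at the last visit of all if $S$ is never hit. The expected number of visits to $K$ is bounded by \eqref{decay}. The probability of the step leaving $K$ changes by a factor of at most $\lambda$, and the subsequent steps are unaffected. Finally, either walk goes from $e$ to any given point of $K$, without leaving $K$, with probability at least $p_0^r$.

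We can therefore define a $\{1,\lambda\}$-valued $a$ on larger and larger balls, so that for every $j$ a finite set $S_j$ outside $B(j)$ satisfies \eqref{separate} with $\eta=2^{-j}$, and a point $x_j$ makes \eqref{ratio} exceed $j$. By the Borel--Cantelli lemma, $\bigcup_jS_j$ is transient for the first walk and recurrent for the second. A subsequence of the $x_j$ gives the statement about Green's function.
\end{proof}

\subsection*{Cascades}

We now make precise the idea of $n$ successive choices. An \emph{$(n,\delta)$-cascade} consists of sets $D'\subset D\subset\Gamma$, finite stopping times $0=\sigma_0\le\sigma_1\le\dots\le\sigma_n$, and functions $w_1,\dots,w_n:\Gamma\to[-1,1]$ harmonic on $D$, which satisfy the following conditions for the $\mu$-walk, with $\tau=\tau_D$:
\begin{enumerate}
\item[(C1)] $h_{D'}(x)\le\delta$ for all $x\notin D$;
\item[(C2)] $\P(\sigma_n\ge\tau_{D'})\le\delta$;
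\item[(C3)] $\E\,w_i(X_{\sigma_{i-1}\wedge\tau})^2\le\delta$ and $\E\,w_i(X_{\sigma_i\wedge\tau})^2\ge1-\delta$ for $1\le i\le n$.
\end{enumerate}
If $\tau=\infty$, then $w_i(X_\tau)$ means the martingale limit.

\begin{proposition}\label{cascade}
If \eqref{stable} holds, then for some $n$ and $\delta>0$ there is no $(n,\delta)$-cascade.
\end{proposition}

\begin{proof}
Fix a smooth function $\Phi$ on $[-1,1]$ with $\Phi(0)=0$ and $1/\lambda\le\Phi'\le1$, such that $\Phi'=1$ outside $(1/3,2/3)$ and $\Phi(1)=1-\beta$ for some $\beta>0$. Given a cascade, put
$$
F=\frac1n\sum_{i=1}^n w_i,\qquad S=\{x\in D':F(x)\ge\beta/4\}.
$$
For $i<j$, condition (C3) shows that $w_j(X_{\sigma_i\wedge\tau})$ and $w_i(X_\tau)-w_i(X_{\sigma_i\wedge\tau})$ have $L^2$ norms at most $\sqrt\delta$. Hence $|\E\,w_i(X_\tau)w_j(X_\tau)|\le2\sqrt\delta$. Doob's inequality and (C1) give
\begin{equation}\label{unlikely}
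h_S(e)\le16\beta^{-2}\bigl(n^{-1}+2\sqrt\delta\bigr)+\delta .
\end{equation}

We next find an $a$-walk that hits $S$ with probability bounded below. On each edge define
$$
a_i(x,y)=\frac{w_i(x)-w_i(y)}{\Phi(w_i(x))-\Phi(w_i(y))},\qquad a=\max_i a_i,
$$
where the ratio means $1/\Phi'(w_i(x))$ if $w_i(x)=w_i(y)$. Then $a\in\A$. Call $x\in D'$ \emph{$i$-regular} if $a_j=1$ on all edges at $x$ for every $j\ne i$. At such a point $a=a_i$, so $\Phi(w_i)$ is harmonic there for the $a$-walk.

Let $\kappa>0$ be small. Put $\rho_0=0$, let $\rho_i$ be the first time $t\ge\rho_{i-1}$ with $|w_i(X_t)|\ge1-\kappa$, and let $\chi_i$ be the sign of $w_i(X_{\rho_i})$. Call $[\rho_{i-1},\rho_i)$ the $i$th stage. Let $\rho$ be the minimum of $\rho_n$ and the first time at which the walk is in some stage $i$ but not at an $i$-regular point. Let $\mathcal G$ be the event that $\rho=\rho_n<\infty$, that $X_\rho\in D'$, and that
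$$
|w_i(X_{\rho_{i-1}})|\le\kappa,\qquad |w_i(X_\rho)-\chi_i|\le\sqrt\kappa\qquad(1\le i\le n).
$$

Outside an event of probability $n\sqrt\kappa+C(n,\kappa)\delta$, the $\mu$-walk has $\sigma_n<\tau_{D'}$ and has the following properties for every $i$.
\begin{itemize}
\item We have $|w_i|\le\kappa$ at $X_t$ for $t\le\sigma_{i-1}$, and at all neighbors of $X_t$ for $t<\sigma_{i-1}$. This follows from Doob's inequality, since any given neighbor is visited next with probability at least $p_0$.
\item We have $|w_i(X_{\sigma_i})|\ge1-\kappa$. By induction, therefore, $\rho_i\le\sigma_i$.
\item We have $1-\chi_iw_i(X_t)\le\sqrt\kappa$ for $\rho_i\le t<\tau$, by the maximal inequality for nonnegative martingales. By harmonicity, $1-\chi_iw_i\le\sqrt\kappa/p_0\le1/3$ at the neighbors of these points.
\end{itemize}
The first property gives $a_j=1$ around $X_t$ in the stages before $j$, and the third gives the same in the stages after $j$. So $\mathcal G$ occurs. Thus $\P(\mathcal G^c)=o(1)$, where $o(1)$ refers to letting $\delta\to0$ and then $\kappa\to0$, with $n$ fixed.

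To transfer this to the $a$-walk, we bound a relative entropy. Let $M^i$ be the sum of the increments of $\Phi(w_i(X_t))$ over the steps of stage $i$ taken before $\rho$. Under $\P^a$ it is the limit of a martingale that starts at $0$ and is bounded by $2$. At an $i$-regular point $x$,
$$
\bigl|a(x,y)-1/\Phi'(w_i(x))\bigr|\le C|w_i(y)-w_i(x)|.
$$
Relative entropy is at most $\chi^2$ divergence, so the entropy of $p^a(x,\cdot)$ relative to $\mu(x^{-1}\cdot)$ is at most
$$
C\sum_y p^a(x,y)\bigl(\Phi(w_i(y))-\Phi(w_i(x))\bigr)^2 .
$$
Summing over the steps, the entropy of $\P^a$ relative to $\P$, for the path stopped at $\rho$, is at most $C\sum_i\E^a(M^i)^2\le Cn$. Consequently
$$
\P^a(\mathcal G^c)\le\frac{Cn+\log2}{\log(1/\P(\mathcal G^c))}=o(1).
$$

On $\mathcal G$, the variable $M^i$ is within $2\kappa$ of $\Phi(\chi_i)=\chi_i-\beta(1+\chi_i)/2$. Since $\E^aM^i=0$, we get $\E^a[\chi_i;\mathcal G]\ge\beta/2-o(1)$. Hence $\E^a[F(X_\rho);\mathcal G]\ge\beta/2-o(1)$, and $h^a_S(e)\ge\beta/4-o(1)$. For large $n$ this and \eqref{unlikely} contradict \eqref{stable}.
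\end{proof}

It remains to construct cascades. We start with the simplest case, which is the model for the other two.

\begin{lemma}\label{caseone}
If the $\mu$-walk does not have the Liouville property, then $(n,\delta)$-cascades exist for all $n$ and $\delta$.
\end{lemma}

\begin{proof}
The invariant $\sigma$-field of the walk has no atoms. Indeed, if $I$ were an atom, L\'evy's zero-one law would give points $x$ with $\P_x(I)$ arbitrarily close to $1$. The translates $x^{-1}I$ are atoms, and only one atom can have probability above $1/2$. So some atom would have probability $1$, and the $\sigma$-field would be trivial.

We can thus choose independent fair signs $\xi_1,\xi_2,\dots$ that are invariant random variables. The functions $g_k(x)=\E_x\xi_k$ are harmonic. For fixed $t$, Bessel's inequality gives $\E g_k(X_t)^2\to0$ as $k\to\infty$. For fixed $k$, we have $\E g_k(X_t)^2\to1$ as $t\to\infty$. Take $D'=D=\Gamma$, and alternately choose $w_i$ among the $g_k$ and $\sigma_i$ among the integers.
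\end{proof}

In the other cases, the choices will be signs of Gaussian fields evaluated at the exit point of $D$. Suppose that $D'$, $D$ and the $\sigma_i$ satisfy (C1) and (C2), and that $\tau$ is finite from every starting point. Let $Z_j,Z_j'$ be the exit points of two walks that agree until $\sigma_j\wedge\tau$ and continue independently afterwards.

\begin{lemma}\label{signs}
Let $\varphi_1,\dots,\varphi_n$ be positive definite kernels on $\Gamma$ with values in $[0,1]$ and equal to $1$ on the diagonal. Suppose that $\eta+\sqrt\eta\le\delta$ and that, for every $i$,
\begin{equation}\label{kernels}
\E\varphi_i(Z_{i-1},Z'_{i-1})\le\eta,\qquad \E\varphi_i(Z_i,Z'_i)\ge1-\eta .
\end{equation}
Then there is an $(n,\delta)$-cascade.
\end{lemma}

\begin{proof}
Let $\xi_i$ be the sign of a centered Gaussian field with covariance $\varphi_i$, independent of the walk, and put $w_i(x)=\E_x\xi_i(X_\tau)$. The average of $\E w_i(X_{\sigma_j\wedge\tau})^2$ over the field is $\E\frac2\pi\arcsin\varphi_i(Z_j,Z'_j)$. On $[0,1]$ we have $1-\sqrt{1-t}\le\frac2\pi\arcsin t\le t$. So the two errors in (C3) have a sum whose mean is at most $\eta+\sqrt\eta$, and some realization of the field satisfies (C3).
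\end{proof}

\subsection*{Weakly mixing cocycles}

Let $\pi$ be an orthogonal representation of $\Gamma$ on a real Hilbert space. A \emph{harmonic cocycle} is a map $b$ with $b(xy)=b(x)+\pi(x)b(y)$ and $\sum_s\mu(s)b(s)=0$. The representation is \emph{weakly mixing} if it has no nonzero finite dimensional subrepresentation.

\begin{lemma}\label{casetwo}
If a weakly mixing representation has a nonzero harmonic cocycle, then $(n,\delta)$-cascades exist for all $n$ and $\delta$.
\end{lemma}

\begin{proof}
Normalize so that $\E\|b(X_1)\|^2=1$. We first recall from \cite{EO} why $\|b(X_t)\|^2$ is an accurate clock. The martingale $b(X_t)$ has covariance operator $\sum_{k<t}\mathcal T^kQ$, where $Q$ is the covariance of $b(X_1)$ and $\mathcal TQ=\sum_s\mu(s)\pi(s)Q\pi(s)^{-1}$. A Hilbert--Schmidt operator fixed by $\mathcal T$ commutes with $\pi$, and so vanishes by weak mixing. The mean ergodic theorem gives
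\begin{equation}\label{spread}
\sup_{\|v\|\le1}\E\langle v,b(X_t)\rangle^2=o(t).
\end{equation}
When the next step is $s$, the martingale $\|b(X_t)\|^2-t$ has increment
$$
-2\langle b(X_t^{-1}),b(s)\rangle+\|b(s)\|^2-1 .
$$
Since $X_t^{-1}$ has the law of $X_t$, this martingale has variance $o(t^2)$. Expanding $\|b(xX_t)\|^2$ and using \eqref{spread} and Doob's inequality, we obtain, uniformly in $x$,
\begin{equation}\label{clock}
\E_x\max_{t\le T}\bigl|\|b(X_t)\|^2-\|b(x)\|^2-t\bigr|\le o(T)+o(\sqrt T)\|b(x)\|.
\end{equation}

Fix a large $N$, let $T\to\infty$, and put $T'=(1-N^{-2n}/2)T$. Define
$$
D=\{\|b\|^2<T\},\qquad D'=\{\|b\|^2\le T'\},\qquad \sigma_i=\lfloor(1-N^{-2i})T\rfloor .
$$
By \eqref{clock}, the time $\tau$ is finite from every starting point, $\tau/T\to1$ in probability, and (C2) holds for large $T$.

For (C1), write $T/T'=(1+\vartheta)^2$, so that $0<\vartheta<1/2$. Divide the walk into rounds. A round that begins with $\|b\|^2=q$ ends after $\lceil q\rceil$ steps, or earlier if $\|b\|^2$ drops below $q/(1+\vartheta)$. For large $q$, its final value $q'$ is always at least $q/2$, and by \eqref{clock} it is at least $3q/2$ with probability $1-o(1)$. So for any fixed $k\ge1$ we have $\E(q')^{-k}\le q^{-k}$ once $q$ is large. Starting outside $D$, the probability that some round ends with a value at most $(1+\vartheta)T'$ is therefore at most $(1+\vartheta)^{-k}$. If no round does, the walk avoids $D'$. Taking $k$ large proves (C1).

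By \eqref{clock} applied after time $\sigma_j$, the vectors $b(Z_j)-b(X_{\sigma_j})$ and $b(Z'_j)-b(X_{\sigma_j})$ have squared norms $N^{-2j}T+o(T)$ in probability. Conditioning on one continuation and applying \eqref{spread} and Doob's inequality to the other shows that their inner product is $o(T)$. Thus $\|b(Z_j)-b(Z'_j)\|^2/T\to2N^{-2j}$. For the kernels
$$
\varphi_i(x,y)=\exp\bigl(-N^{2i-1}\|b(x)-b(y)\|^2/T\bigr),
$$
the two expectations in \eqref{kernels} tend to $\exp(-2N)$ and $\exp(-2/N)$. Lemma \ref{signs} applies when $N$ is large.
\end{proof}

\subsection*{Level sets of Green's function}

In the remaining case no such clock is available, and the level sets of $u$ take its place. Let $\Theta(V)$ be the sum of the $V$ largest values of $u$, and put $\theta(V)=\Theta(V)/V$. Then $1\le\Theta(V)\le C\sqrt V$ and $\Theta(V)\to\infty$. Also,
$$
G(x,A)\le\Theta(|A|),\qquad |\{u>\theta(V)\}|<V .
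$$
We will show that $\Theta$ grows slowly at every large scale. Let $q_T$ be the law of the walk at an independent time that is uniform on $\{0,\dots,T-1\}$.

\begin{lemma}\label{flatten}
For every $\eps>0$, the following holds for all large $T$ and all $V\ge1$. If $0\le\phi\le\min(q_T,1/V)$, then $\|\phi*\phi\|_2^2\le\eps/V$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $\eps$. Suppose that the inequality fails, and put $A=\{\phi\ge\eps/(16V)\}$, so that $|A|\le16V/\eps$. The restriction of $\phi$ to $A^c$ has squared $\ell^2$ norm at most $\eps/(16V)$. Young's inequality then gives $\|\1_A*\1_A\|_2^2\ge\eps V^3/4$. In particular, $|A|\ge cV$ and $\|\1_A*\1_A\|_2^2\ge c|A|^3$.

By the noncommutative Balog--Szemer\'edi--Gowers theorem \cite[Theorems 5.2 and 4.6]{Tao}, the last inequality implies that at least $c|A|$ points of $A$ lie in one left translate of a $C$-approximate group. By \cite[Theorem 1.6]{BGT}, a $C$-approximate group is covered by a bounded number of left cosets of a virtually nilpotent subgroup $H$. So $q_T(xH)\ge c$ for some $x$.

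But $H$ has infinite index, and $X_tH$ has the law of a symmetric walk on the infinite connected Schreier graph $\Gamma/H$. This gives $\P(X_t\in xH)\le Ct^{-1/2}$ uniformly in $H$ and $x$ \cite[\S14]{Woess}, which is a contradiction for large $T$.
\end{proof}

\begin{lemma}\label{slow}
For every integer $K\ge2000$, we have $\Theta(KV)\le1000\,\Theta(V)$ for all large $V$.
\end{lemma}

\begin{proof}
Let $T=\lceil100\,\Theta(V)\rceil$, and let $\phi$ be the restriction of $q_T$ to $\{u\le\theta(V)\}$. Since $q_T\le u/T$, we have $\phi\le1/V$ and $\|q_T-\phi\|_1\le0.01$. By Lemma \ref{flatten} with $\eps=1/(100K^2)$, the mass of $\phi*\phi$ on the set where it exceeds $1/(K^2V)$ is at most $0.01$. So $q_T*q_T=\psi+\psi'$ with $\psi,\psi'\ge0$, $\psi\le1/(K^2V)$ and $\|\psi'\|_1\le0.03$.

Let $|A|=KV$. Counting separately the visits to $A$ before and after an independent time at which the walk has law $q_T*q_T$, we get
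$$
G(e,A)\le2T+0.03\,\Theta(KV)+\sum_yu(y)\psi(Ay^{-1}).
$$
The function $y\mapsto K\psi(Ay^{-1})$ is at most $1$ and has sum at most $K^2V$, so the last term is at most $\Theta(K^2V)/K$. Maximizing over $A$ and dividing by $KV$ gives
$$
0.97\,\theta(KV)\le\frac{202}K\,\theta(V)+\theta(K^2V).
$$
This holds for all large $V$, so it also holds with $K^jV$ in place of $V$.

If $\theta(KV)>1000\,\theta(V)/K$, it follows that $\theta(K^2V)>\theta(KV)/2\ge1000\,\theta(KV)/K$. By induction $\theta(K^{j+1}V)>2^{-j}\theta(KV)$ for all $j\ge1$. This contradicts $\theta(K^jV)\le CK^{-j/2}$.
\end{proof}

\subsection*{Groups that virtually map onto $\Z$}

Assume now that a finite index subgroup of $\Gamma$ maps onto $\Z$, and that $\mu$ satisfies the support hypothesis of Theorem \ref{main}. We show that stability forces the walk to be diffusive and regular at all large scales.

\begin{lemma}\label{regular}
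If \eqref{stable} holds, there is a constant $C$ with the following properties.
\begin{enumerate}
\item[(a)] $\P(\max_{t\le r^2}|X_t|>Lr)\le C/L^2$ for all $r,L\ge1$.
\item[(b)] For each large $r$ there is a positive definite kernel $\varphi^{(r)}$ with values in $[0,1]$ such that $\varphi^{(r)}(x,y)\ge1-Cd(x,y)/r$, and $\varphi^{(r)}(x,y)=0$ when $d(x,y)>r$.
\item[(c)] For each $\eta>0$ there is an $L$ such that, whenever $r\ge\max(1,d(x,y))$,
$$\P_x\Bigl(\min_{t\le Lr^2}u(X_t)\le Cu(y)\Bigr)\ge1-\eta .$$
\item[(d)] For each $\eta>0$ there is an $L$ such that $h_{B(z,r)}(x)\le\eta$ for all large $r$, whenever $d(x,z)\ge Lr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be a large integer, and put $T=\Theta(V)$ and $A(\eps)=\{u>\eps\theta(V)\}$. The parameters $\eps,L,M$ below are fixed before $V$ is taken large. As $V$ varies, $T$ tends to infinity with bounded increments, so we can make $\sqrt T$ comparable to any large $r$.

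\medskip\noindent\emph{Step 1: time spent in level sets.}
For $0<\eps\le1$, Lemma \ref{slow} with $K=\lceil2000/\eps\rceil$ shows that $A(\eps)\subset\{u>\theta(KV)\}$. Together with the superharmonicity of $u$, this gives
\begin{equation}\label{levels}
|A(\eps)|\le KV,\qquad G(x,A(\eps))\le1000T,\qquad h_{A(\eps)}(x)\le\frac{u(x)}{\eps\theta(V)} .
\end{equation}
The walk leaves $A(\eps/L)$ by time $LT$ except with probability $1000/L$, and then returns to $A(\eps)$ with probability at most $1/L$. So for $L\ge1$,
\begin{equation}\label{lastexit}
\P(X_t\in A(\eps)\text{ for some }t\ge LT)\le1001/L .
\end{equation}
On the other hand, $G(e,A(1/2))\ge T/2$. By \eqref{levels} and the second moment method, the walk visits $A(1/2)$ at least $T/4$ times with probability at least $2c_0$, for an absolute constant $c_0>0$. Put $\Omega'=A(c_0/2)$. After leaving $\Omega'$, the walk returns to $A(1/2)$ with probability at most $c_0$. Hence
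\begin{equation}\label{stay}
\P(\tau_{\Omega'}\ge T/4)\ge c_0 .
\end{equation}
Put $\Omega=A(\eps)$, where $\eps<c_0/2$ will be chosen in Step 4. Until that choice is made, constants do not depend on $\eps$ or $M$.

\medskip\noindent\emph{Step 2: comparison of occupation times.}
We claim that for every pair, every $x$ and every $W\subset\Omega$,
\begin{equation}\label{occupation}
G''(x,W)/T\le C\bigl(G'(x,W)/T\bigr)^\alpha .
\end{equation}
Let $T^*$ be the supremum over $y$ of $G'(y,\Omega)$ and $G''(y,\Omega)$. Keep each point of $W$ independently with probability $1/T^*$, and let $J$ count the visits of the second walk to the kept points. Averaging over both sources of randomness, we have
$$
\E J=G''(x,W)/T^*,\qquad \E J^2\le2\,\E J\,\bigl(\sup_yG''(y,y)+1\bigr)\le C\,\E J .
$$
So the second walk hits a kept point with probability at least $cG''(x,W)/T^*$. The first does so with probability at most $G'(x,W)/T^*$. By \eqref{stable} and Jensen's inequality, \eqref{occupation} holds with $T^*$ in place of $T$.

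Apply this with $W=\Omega$ and with the $\mu$-walk first. By \eqref{levels} it shows that $T^*\le CT$. Since $T^*\ge T/2$, the claim follows. In particular, for every $a$ and $x$,
\begin{equation}\label{mass}
G^a(x,\Omega)\le CT,\qquad G^a(e,\Omega')\ge cT .
\end{equation}

\medskip\noindent\emph{Step 3: a harmonic coordinate.}
Inducing the homomorphism onto $\Z$ gives an isometric action of $\Gamma$ on a Euclidean space, with unbounded orbits and with a linear part $\pi$ of finite image. Choose a point $z$ minimizing $\sum_s\mu(s)\|sz-z\|^2$. By the symmetry of $\mu$, the map $b(x)=xz-z$ is a harmonic cocycle. Its zero set $H$ is a proper subgroup.

The elements of the support of $\mu$ outside $H$ form a generating set $\Sigma$. Indeed, in the generating set furnished by the support hypothesis, pick $t\notin H$, and write each generator $s\in H$ as $(st)t^{-1}$. Now choose $v$ not orthogonal to any of the finitely many vectors $\pi(x)b(s)$ with $s\in\Sigma$. Then $f=\langle b,v\rangle$ is harmonic and Lipschitz, $f(e)=0$, and
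\begin{equation}\label{gradient}
|f(xs)-f(x)|\ge c\qquad(x\in\Gamma,\ s\in\Sigma).
\end{equation}

\medskip\noindent\emph{Step 4: a network that favors increasing $f$.}
Let
$$
U=\{x\in\Omega:|f(x)|<M\sqrt T,\ |x|<M^2\sqrt T\}.
$$
Write $\nabla$ for the difference along an edge, and weight all sums over edges by $\mu$. Among functions vanishing outside $U$, let $\gamma$ minimize the strictly convex $C^1$ functional
$$
\frac12\sum_{\text{edges}}(\nabla\gamma)^2\bigl(1+(\lambda-1)\1_{\{\nabla\gamma\nabla f<0\}}\bigr)-\gamma(e).
$$
Put $a=1+(\lambda-1)\1_{\{\nabla\gamma\nabla f<0\}}$ for this minimizer. The Euler--Lagrange equation says that $m^a(x)\gamma(x)$ is the expected number of visits of the $a$-walk to $x$ before $\tau_U$. Thus $0\le\gamma\le G^a(e,\cdot)$, and every function $g$ satisfies
\begin{equation}\label{parts}
\E^ag(X_{\tau_U})-g(e)=-\sum_{\text{edges}}a\,\nabla\gamma\,\nabla g .
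\end{equation}
Since $f$ is harmonic, $\sum\nabla\gamma\nabla f=0$. Taking $g=f$ therefore gives
$$
\frac{\lambda-1}2\sum_{\text{edges}}|\nabla\gamma\,\nabla f|=\E^af(X_{\tau_U})\le CM\sqrt T .
$$
By \eqref{gradient}, and because $\Sigma$ generates $\Gamma$, it follows that
\begin{equation}\label{smooth}
\sum_x|\gamma(xy)-\gamma(x)|\le CM|y|\sqrt T\qquad(y\in\Gamma).
\end{equation}
Taking $g(x)=|x|$ in \eqref{parts} now gives $\E^a|X_{\tau_U}|\le CM\sqrt T$.

Let $\omega$ be the probability that the $a$-walk visits $\Omega'$ at or after $\tau_U$. We consider the three ways of leaving $U$. An exit with $|x|\ge M^2\sqrt T$ has probability at most $C/M$. By \eqref{lastexit} with $L=M$ and Doob's inequality for $f$, the $\mu$-walk hits $\Omega\cap\{|f|\ge M\sqrt T\}$ with probability at most $C/M$. So the $a$-walk exits there with probability at most $CM^{-\alpha}$, by \eqref{stable}. From a point outside $\Omega$, the $a$-walk hits $\Omega'$ with probability at most $C\eps^\alpha$, by \eqref{levels} and \eqref{stable}. Thus $\omega\le C(M^{-\alpha}+\eps^\alpha)$.

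By \eqref{mass}, we have $\lambda\|\gamma\|_1\ge cT-C\omega T$. By \eqref{stable} with the $a$-walk first, we have $h_{\Omega'\setminus U}(e)\le C\omega^\alpha$. We now fix $\eps$ small and $M$ large so that
\begin{equation}\label{fixed}
cT\le\|\gamma\|_1\le CT,\qquad h_{\Omega'\setminus U}(e)\le c_0/2 .
\end{equation}
From here on, constants may depend on these choices.

\medskip\noindent\emph{Step 5: conclusions.}
By \eqref{stay} and \eqref{fixed}, the $\mu$-walk stays in $U$ at all times $t<T/4$ with probability at least $c_0/2$. So $\P(\max_{t\le k}|X_t|\le C\sqrt k)\ge c$ for every $k\ge1$. Cutting a walk of length $jk$ into $j$ independent pieces gives
$$
c\le\P\Bigl(\max_{t\le k}|X_t|\le2C\sqrt{jk}\Bigr)^j .
$$
Since $1-c^{1/j}\le j^{-1}\log(1/c)$, this proves (a).

For (b), take $\sqrt T\asymp r$ with $2M^2\sqrt T\le r$, and put
$$
\varphi^{(r)}(x,y)=\|\gamma\|_1^{-1}\sum_z\sqrt{\gamma(zx)\gamma(zy)} .
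$$
The required properties follow from \eqref{smooth}, \eqref{fixed} and the definition of $U$.

For (c), define probability measures $\nu_x(z)=\gamma(z^{-1}x)/\|\gamma\|_1$. By \eqref{smooth},
$$\|\nu_x-\nu_y\|_1\le Cd(x,y)/\sqrt T.$$
The set $\{\gamma>Ku\}$ lies in $\Omega$ and has $u$-mass at most $CT/K$. By \eqref{occupation}, its $\gamma$-mass is at most $\|\gamma\|_1/8$ for a large constant $K$. Both $u$ and $\Omega$ are invariant under inversion. So for every set $W$, using \eqref{levels},
$$
\nu_x(W)\le\frac18+\frac{K\,G(x,W\cap x\Omega)}{\|\gamma\|_1}\le\frac18+C_1h_{W\cap x\Omega}(x).
$$
Take $W=\{u>8C_1u(y)\}$. Superharmonicity gives $h_W(y)\le1/(8C_1)$, so $\nu_y(W)\le1/4$. If $d(x,y)\le c\sqrt T$, then $\nu_x(W^c)\ge1/2$, and hence $h_{W^c\cap x\Omega}(x)\ge3/(8C_1)$. By \eqref{lastexit}, with probability at least $1/(4C_1)$ this hit occurs by time $CT$. We have shown that
$$
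\P_x\Bigl(\min_{t\le Cr^2}u(X_t)\le8C_1u(y)\Bigr)\ge c\qquad\text{if }r\ge\max(1,d(x,y)).
$$
Make $J$ successive attempts, using the radii $r,Qr,\dots,Q^{J-1}r$. By (a), each attempt starts within the required distance of $y$, except with probability $C/Q^2$. So all of them fail with probability at most $(1-c)^J+CJ/Q^2$. Choosing $J$ and then $Q$ large proves (c).

For (d), take $x=e$. Choose $\sqrt T\asymp r$ so that the left side of \eqref{smooth} is at most $\|\gamma\|_1/2$ for all $y\in B(2r)$. Then $\sum_{x'}\gamma(x')\1_\Omega(x'y)\ge\|\gamma\|_1/2$ for such $y$. Summing over $y$ gives $|B(2r)|\le2|\Omega|\le CV$. If $|z|\ge Lr$, with $L$ large, we split $B(z,2r)$ according to membership in $A(1/L)$ and obtain
$$
G(e,B(z,2r))\le\frac{\theta(V)|B(2r)|}L+1000\,T\,h_{A(1/L)\setminus B(Lr/2)}(e)\le\frac{Cr^2}L .
$$
The last hitting probability is at most $C/L$ by \eqref{lastexit} and (a). By (a) again, a walk that hits $B(z,r)$ spends an expected time of at least $cr^2$ in $B(z,2r)$. Hence $h_{B(z,r)}(e)\le C/L$, which proves (d).
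\end{proof}

\begin{lemma}\label{casethree}
Under the assumptions of Lemma \ref{regular}, $(n,\delta)$-cascades exist for all $n$ and $\delta$.
\end{lemma}

\begin{proof}
Let $g(R)=\min_{B(R)}u$. The ratio $g(R)/g(2R)$ is unbounded. Otherwise $g$ would decay at most polynomially, and the inequality $|B(R)|g(R)^2\le\|u\|_2^2$ would give polynomial growth.

Fix a small $\eta>0$, and let $L$ serve in parts (c) and (d) of Lemma \ref{regular}. Fix an integer $m$ with $2^m\ge\max(C,1/\delta)$, where $C$ is the constant of that lemma. Next take $N$ large, and finally take $R$ such that $g(R)/g(2R)$ is very large. This forces $R$ to be large. Put $r_i=N^{-2i}R$, let $W_k=\{u\le2^{-k}\}$, and let $T_k$ be the hitting time of $W_k$.

We first find a level that is crossed quickly. Let $k_0$ be the least integer with $2^{-k_0}<g(R)$, and let $k_1$ be the greatest integer with $2^{-k_1}\ge Cg(2R)$. By (c), we have $T_{k_1}\le4LR^2$ with probability at least $1-\eta$. Consider the differences $T_{k+m}-T_{k-m}$ for $k=k_0+m,k_0+3m,\dots$ with $k+m\le k_1$. On the event just described, at most $4LN^{4n}$ of them exceed $r_n^2$. Since $k_1-k_0$ is as large as we please, one of these values of $k$ satisfies
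\begin{equation}\label{quick}
\P(T_{k+m}-T_{k-m}>r_n^2)\le2\eta .
\end{equation}

Put $D'=W_k^c$ and $D=W_{k+m}^c$. These sets are finite, and (C1) holds because $u$ is superharmonic. Let $\sigma_0=0$, and for $i\ge1$ let $\sigma_i$ be the first time the walk is within distance $r_i$ of $W_k$. Since $W_k$ is disjoint from $B(R)$, we have $d(X_{\sigma_i},W_k)\ge r_i-1>0$ for every $i$, and (C2) holds. We check \eqref{kernels} for $\varphi_i=\varphi^{(Nr_i)}$.

The point $Z_{i-1}$ lies in $W_k$, so its distance from $X_{\sigma_{i-1}}$ is at least $N^2r_i-1\ge LNr_i$. Condition on these two points. By (d), the independent continuation hits $B(Z_{i-1},Nr_i)$ with probability at most $\eta$. Hence $\E\varphi_i(Z_{i-1},Z'_{i-1})\le\eta$.

Next apply (c) at time $\sigma_i$, with $y$ a nearest point of $W_k$. It shows that $T_{k-m}\le\sigma_i+Lr_i^2$ with probability at least $1-\eta$. By \eqref{quick}, $\tau\le\sigma_i+(L+1)r_i^2$ with probability at least $1-3\eta$. By (a), there is an $L'$ depending only on $\eta$ such that $d(X_{\sigma_i},Z_i)\le L'r_i$ with probability at least $1-4\eta$. The same holds for $Z_i'$, so (b) gives
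$$
\E\varphi_i(Z_i,Z'_i)\ge1-8\eta-2CL'/N\ge1-9\eta
$$
for large $N$. Lemma \ref{signs} applies, with $9\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Suppose that the conclusion fails. By Lemma \ref{dichotomy} and Proposition \ref{cascade}, the inequality \eqref{stable} holds and there is no $(n,\delta)$-cascade for some $n$ and $\delta$. By Lemma \ref{caseone} the walk has the Liouville property, so $\Gamma$ is amenable \cite{KV}.

An infinite amenable group does not have property (T), so it has a nonzero harmonic cocycle $b$ in some orthogonal representation (see \cite[Theorem 6.1]{Sh00} or \cite{EO}). If $b$ projected to zero in every finite dimensional subrepresentation, it would take values in a weakly mixing one, contrary to Lemma \ref{casetwo}. We may therefore take $b$ finite dimensional.

Since $\E\|b(X_t)\|^2$ grows linearly, the corresponding group of Euclidean isometries is infinite. It is finitely generated, amenable and linear, and hence virtually solvable by the Tits alternative \cite{Tits}. So a finite index subgroup of $\Gamma$ maps onto $\Z$, as in \cite{Sh04}. Lemma \ref{casethree} now gives a cascade, which is a contradiction.
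\end{proof}

Corollary \ref{qi} follows from the proof of part (b), and from part (a) with $\lambda=2$ and $\mu$ uniform on a ball of radius $2$.

\section{Further questions and remarks}

\begin{itemize}

\item
The perturbation can be made to vanish at infinity. The examples \eqref{separate} and \eqref{ratio} exist for every $\lambda>1$, so the construction in Lemma \ref{dichotomy} can use $\lambda_j\to1$ at its $j$th step. On a group of superpolynomial growth, even conductances tending to $1$ can therefore change the recurrent sets.
\medskip

\item
The question of \cite{BR} in its original form asks for two walks that are both generated by measures. Our conductances depend on the base point, and we do not know how to make them invariant. The invariant statement is false for transitive graphs. On the $(q+1)$-regular tree, every irreducible finite range walk invariant under the full automorphism group has Green's function comparable to $q^{-d(x,y)}$, because this function is harmonic for the walk away from the diagonal. A proof for groups would thus have to use that the symmetry group is discrete. We expect Corollary \ref{qi}, in contrast, to extend to all transitive graphs.
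\medskip

\item
The support hypothesis enters only in Step 3 of Lemma \ref{regular}, where it makes the edges along which $f$ changes generate the group. Does Theorem \ref{main}(a) hold for every generating measure? Can the set $S$ always be chosen transient for the $\mu$-walk and recurrent for the $a$-walk? Our proof gives this order unless the walk has the Liouville property and $\Gamma$ virtually maps onto $\Z$.
\medskip

\item
Is every Cayley graph of superpolynomial growth quasi-isometric to a bounded degree graph without the Liouville property? The sets constructed here occupy a sparse sequence of scales, and the walk is free to forget its choices between them. A bounded harmonic function would require a single choice to be remembered through all scales, with summable errors.

\end{itemize}

\begin{thebibliography}{99}

\bibitem{Barlow} M.~T. Barlow, \emph{Some remarks on the elliptic Harnack inequality}, Bull. London Math. Soc. \textbf{37} (2005), 200--208.

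\bibitem{BM} M.~T. Barlow and M. Murugan, \emph{Stability of the elliptic Harnack inequality}, Ann. of Math. (2) \textbf{187} (2018), 777--823.

\bibitem{Ben} I. Benjamini, \emph{Instability of the Liouville property for quasi-isometric graphs and manifolds of polynomial volume growth}, J. Theoret. Probab. \textbf{4} (1991), 631--637.

\bibitem{BR} I. Benjamini and D. Revelle, \emph{Instability of set recurrence and Green's function on groups with the Liouville property}, arXiv:math/0310258.

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Harmonic functions on planar and almost planar graphs and manifolds, via circle packings}, Invent. Math. \textbf{126} (1996), 565--587.

\bibitem{Blachar} G. Blachar, \emph{Small entropy doubling for random walks and polynomial growth}, arXiv:2604.08490.

\bibitem{BG} J. Bourgain and A. Gamburd, \emph{Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$}, Ann. of Math. (2) \textbf{167} (2008), 625--642.

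\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{116} (2012), 115--221.

\bibitem{CFK} L.~A. Caffarelli, E.~B. Fabes and C.~E. Kenig, \emph{Completely singular elliptic-harmonic measures}, Indiana Univ. Math. J. \textbf{30} (1981), 917--924.

\bibitem{CS} T. Coulhon and L. Saloff-Coste, \emph{Vari\'et\'es riemanniennes isom\'etriques \`a l'infini}, Rev. Mat. Iberoamericana \textbf{11} (1995), 687--726.

\bibitem{Delmotte} T. Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana \textbf{15} (1999), 181--232.

\bibitem{EO} A. Erschler and N. Ozawa, \emph{Finite-dimensional representations constructed from random walks}, Comment. Math. Helv. \textbf{93} (2018), 555--586.

\bibitem{Gromov} M. Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--78.

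\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{Lyons} T. Lyons, \emph{Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains}, J. Differential Geom. \textbf{26} (1987), 33--66.

\bibitem{MM} L. Modica and S. Mortola, \emph{Construction of a singular elliptic-harmonic measure}, Manuscripta Math. \textbf{33} (1980), 81--98.

\bibitem{Ozawa} N. Ozawa, \emph{A functional analysis proof of Gromov's polynomial growth theorem}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 549--556.

\bibitem{Sh00} Y. Shalom, \emph{Rigidity of commensurators and irreducible lattices}, Invent. Math. \textbf{141} (2000), 1--54.

\bibitem{Sh04} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. \textbf{192} (2004), 119--185.

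\bibitem{Tao} T. Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008), 547--594.

\bibitem{Tits} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra \textbf{20} (1972), 250--270.

\bibitem{Woess} W. Woess, \emph{Random walks on infinite graphs and groups}, Cambridge Tracts in Mathematics, vol. 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
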